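\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Maximal real algebraic curves on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Harnack's existence theorem from the projective plane to every real del Pezzo surface of degree at least $4$ with real points, and to every non-singular real cubic surface without real Eckardt points. On such a surface, any real divisor class containing a non-singular connected curve of genus $g$ contains non-singular real curves with any number of real components from $1$ to $g+1$. In degrees $1$ and $2$, we prove that the bound $g+1$ is attained in all classes when the real part is disconnected and contains a sphere, and that in general this property is not invariant under deformation. The curves are obtained by successive small perturbations along one anticanonical curve, whose group law is used to place the intersection points.
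\end{abstract}

\tableofcontents

\section{Introduction}
In this paper, a real variety is a complex projective variety $X$ together with an anti-holomorphic involution $\sigma$, whose fixed locus is denoted by $\R X$. Curves and divisors on $X$ are called real if they are invariant under $\sigma$. The basic restriction on the topology of a real curve is the following.

\begin{prop}[\cite{Har}, \cite{Kle}]
\label{prop: HK}
The real part of a non-singular connected real curve of genus $g$ has at most $g+1$ connected components.
\end{prop}

\begin{defn}
A curve attaining this bound is called maximal, or an $M$-curve.
\end{defn}

Harnack also constructed plane $M$-curves of every degree. On any other real surface one may ask which linear systems contain $M$-curves. This question comes before any classification in the spirit of Hilbert's $16$-th problem, and no general answer is known; see the final section of \cite{GW}. We study it on del Pezzo surfaces.

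\subsection{Real del Pezzo surfaces}
A del Pezzo surface is a non-singular projective surface $X$ whose anticanonical class $-K$ is ample. Its degree is $K^2$. We call \emph{lines} the $(-1)$-curves of $X$. The surfaces of degree $3$ are the non-singular cubics of $\C P^3$, and an \emph{Eckardt point} of a cubic is a point lying on three lines. A general cubic has none. For a divisor $D$, put
$$g(D)=1+\tfrac12\, D\cdot(D+K).$$

\begin{defn}
A real divisor $D$ on $X$ is admissible if $|D|$ contains a non-singular connected curve. We say that Harnack's bound is sharp on $X$ if $|D|$ contains an $M$-curve for every admissible $D$.
\end{defn}

Sharpness is classical on the quadrics with real points (see \cite{Hil} and the survey \cite{DK}). It is also known on toric surfaces with their standard real structure (see \cite{Mik00}), which covers some real forms of degree at least $6$. On other del Pezzo surfaces, the results that we know of concern particular classes. Mikhalkin \cite{Mik98} classified the curves of class $-2K$ on cubic surfaces. Manzaroli \cite{Man} studied the multiples of $-K$ on surfaces of degree $1$ and $2$ with spherical real components, using among other tools a variant of Harnack's method. There is also early Italian work on real curves on quadrics and cubics, by Piazzolla Beloch and Galafassi, which we have not been able to consult; see \cite{Gud} for a survey of that period.

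Here both the class and the surface are prescribed. Except in part (2) of Theorem \ref{thm: low}, the surface is never deformed.

\subsection{Main results}

\begin{thm}[Degree at least $4$]
\label{thm: high}
Let $X$ be a real del Pezzo surface of degree at least $4$ with $\R X\neq\emptyset$, and let $D$ be an admissible divisor. Then, for every $1\leq l\leq g(D)+1$, there exists a non-singular real curve in $|D|$ whose real part has exactly $l$ connected components. In particular, Harnack's bound is sharp on $X$.
\end{thm}
\begin{proof}
By Proposition \ref{prop: admissible} we may assume that $D$ is nef and big. Propositions \ref{prop: guide high} and \ref{prop: maximal} give an $M$-curve in $|D|$. Propositions \ref{prop: guide high} and \ref{prop: connected} give a curve with connected real part. The other values of $l$ come from Proposition \ref{prop: intermediate}.
\end{proof}

A real point of a cubic surface is \emph{elliptic} if the tangent plane section has a solitary node there, that is, if the second fundamental form is definite.

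\begin{thm}[Cubic surfaces]
\label{thm: cubic}
The conclusion of Theorem \ref{thm: high} holds on every non-singular real cubic surface having an elliptic point. In particular, it holds on every non-singular real cubic surface without real Eckardt points.
\end{thm}
\begin{proof}
Argue as above, with Proposition \ref{prop: guide cubic} in place of Proposition \ref{prop: guide high}. The last assertion follows from Proposition \ref{prop: elliptic}.
\end{proof}

\begin{thm}[Degrees $1$ and $2$]
\label{thm: low}
Let $X$ be a real del Pezzo surface of degree $1$ or $2$ with $\R X\neq\emptyset$.
\begin{enumerate}[label=(\arabic*)]
\item If $\R X$ is disconnected and one of its components is a sphere, then Harnack's bound is sharp on $X$.
\item If $\R X$ is connected, then $X$ is deformation equivalent, as a real surface, to a del Pezzo surface on which Harnack's bound is sharp.
\item In each of the two degrees there exists such an $X$, with $\R X$ connected, on which Harnack's bound is not sharp.
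\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) follow from Propositions \ref{prop: admissible}, \ref{prop: maximal} and \ref{prop: guide low}. Part (3) is Proposition \ref{prop: failure}.
\end{proof}

\begin{rem}
Some cases are not settled here. We do not know whether the bound is sharp on cubics without elliptic points. In degrees $1$ and $2$ we do not determine all the surfaces on which it is sharp, and Theorem \ref{thm: low} leaves out two topological types of $\R X$: two projective planes, and a projective plane together with a Klein bottle.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec: restrictions} reduces the problem to nef and big classes and gives the negative examples. Section \ref{sec: tools} presents three tools:
\begin{itemize}
\item contraction and adjunction, which organize the induction;
\item the group law on a suitable anticanonical curve $E$;
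\item small perturbations of the union of a curve with $E$.
\end{itemize}
Perturbing repeatedly along a fixed auxiliary curve is the method of Harnack \cite{Har}, who used a line, and of Hilbert \cite{Hil}, who used a conic. Brusotti extended it to other auxiliary curves (see \cite{Gud}, \cite{Vir}). What we add is that, thanks to the first two tools, a single curve $E$ serves for all the classes on the surface. In Section \ref{sec: construction} we carry out the induction and then construct $E$.

\section{Restrictions}
\label{sec: restrictions}

\subsection{Admissible classes}

\begin{prop}
\label{prop: admissible}
Let $D$ be an admissible divisor on a real del Pezzo surface with real points. Then either $D$ is nef and big, or $g(D)=0$ and $|D|$ contains an $M$-curve.
\end{prop}
\begin{proof}
Since $|D|$ contains an irreducible curve, $D$ is nef and big if $D^2>0$. Otherwise, the adjunction formula and $K\cdot D<0$ give $g(D)=0$ and $D^2\in\{-1,0\}$. If $D^2=-1$, the unique member of $|D|$ is real. It has real points because the real divisor $-K$ has odd degree on it. If $D^2=0$, then $|D|$ is the pencil of fibers of a conic bundle, and we take the fiber through a general real point.
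\end{proof}

Here and below we use that a non-empty open subset of the real part of a non-singular irreducible variety is Zariski dense.

\subsection{Surfaces without maximal anticanonical curves}

\begin{prop}
\label{prop: failure}
The following real del Pezzo surfaces have connected non-empty real part and no $M$-curve in $|-K|$:
\begin{itemize}
\item the surface $w^2=z^4-x^4-y^4$, of degree $2$;
\item the surface $w^2=y^3+p_4(s,t)y+p_6(s,t)$, of degree $1$, where $p_4$ and $p_6$ are general real binary forms of degrees $4$ and $6$ with $p_4$ positive definite.
\end{itemize}
\end{prop}
\begin{proof}
We have $g(-K)=1$. The real part of the first surface is the double of the convex disc $x^4+y^4\leq z^4$, and the anticanonical curves are the preimages of the lines of the plane. A real line meets the disc in a segment, a point or the empty set. Hence its preimage has at most one real component.

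On the second surface, the anticanonical curves are obtained by fixing $(s:t)$. The real ones have the form $w^2=y^3+ay+b$ with $a>0$, so their real parts are connected. These real parts cover the real part of the surface and share the base point.
\end{proof}

\section{Construction tools}
\label{sec: tools}
From now on $X$ is a real del Pezzo surface with real points.

\subsection{Contraction and adjunction}

\begin{prop}
\label{prop: contraction}
Let $D$ be a real nef and big divisor. The lines orthogonal to $D$ are pairwise disjoint. Their contraction $\pi:X\to X'$ is real, $X'$ is a del Pezzo surface, and $D\sim\pi^*D'$ with $D'$ real and ample. Every non-singular $E\in|-K|$ is mapped isomorphically onto an anticanonical curve of $X'$ containing the blown-up points.
\end{prop}
\begin{proof}
By the Hodge index theorem, $D^\perp$ is negative definite. Two intersecting lines $L_1\neq L_2$ satisfy $(L_1+L_2)^2\geq0$, so they cannot both lie in $D^\perp$. Moreover, every irreducible curve orthogonal to $D$ has negative square and is therefore a line. The set of these lines is invariant under $\sigma$. After contracting them, $D'=\pi_*D$ is positive on all curves and has positive square, so it is ample. A blow-down of a del Pezzo surface is a del Pezzo surface. The last assertion holds because $E\cdot L=1$ for each line $L$.
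\end{proof}

A curve in $|D'|$ which avoids the blown-up points lifts isomorphically to a curve in $|D|$.

\begin{prop}
\label{prop: adjunction}
Let $D$ be a real ample divisor. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item either $X=\C P^2$ and $D\sim H$ or $2H$, where $H$ is the hyperplane class, or $X$ is a $\C P^1$-bundle and $D$ has degree $1$ on the fibers;
\item $D+K\sim0$;
\item $D+K\sim aF$, where $a\geq1$ and $F$ is a real fiber of a real conic bundle $X\to\C P^1$;
\item $D+K$ is nef and big.
\end{enumerate}
In case (a) we have $g(D)=0$ and $H^0(X,D+K)=0$.
\end{prop}
\begin{proof}
By the cone theorem \cite{KM}, the cone of curves of $X$ is generated by lines, by fibers of $\C P^1$-bundle structures, or by $H$ if $X=\C P^2$. On these curves $K$ has degree $-1$, $-2$ and $-3$ respectively. Hence $D+K$ is nef unless (a) holds. In case (a), $D+K$ is negative on a nef class, and $D$ is the class of a rational curve.

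Suppose that $D+K$ is nef, non-zero and not big. By the base point free theorem \cite{KM}, it is the pull-back of an ample divisor by a fibration $X\to\C P^1$ with connected fibers. This is a conic bundle, since $-K$ is ample. It is determined by $D+K$, so it is real, and the fiber through a real point is real.
\end{proof}

\subsection{Guides and their group law}

\begin{defn}
\label{defn: guide}
A guide on $X$ is a non-singular real curve $E\in|-K|$ with $\R E=O\sqcup O'$ consisting of two circles, such that
\begin{enumerate}[label=(\arabic*)]
\item the class of $O'$ in $H_1(\R X;\Z/2)$ is zero;
\item the restriction map $\Pic X\to\Pic E$ is injective.
\end{enumerate}
\end{defn}

Both conditions pass to the image of $E$ under a real contraction of disjoint lines. The second one can always be arranged.

\begin{prop}
\label{prop: generic}
If some $M$-curve in $|-K|$ satisfies condition (1), then $X$ has a guide.
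\end{prop}
\begin{proof}
Fix a non-zero $N\in\Pic X$. The non-singular anticanonical curves on which $N$ is trivial form a Zariski closed subset of all non-singular anticanonical curves. We claim that this subset is proper.

Suppose not. Blow up general points to obtain a del Pezzo surface of degree $1$. All its anticanonical curves are reduced and irreducible. Blowing up their base point, we get an elliptic fibration with integral fibers. The pull-back of $N$ is trivial on the general fiber, so it is a multiple of the fiber class. It has degree $0$ on the last exceptional curve, which is a section. Thus $N=0$, a contradiction.

The $M$-curves satisfying (1) form an open subset of the real part of $|-K|$. As $\Pic X$ is countable, Baire's theorem gives the result.
\end{proof}

\begin{defn}
Let $E$ be a guide and $D$ a real divisor with $n=D\cdot E\geq1$. A centre of $D$ is a point $p\in O$ such that $np\sim D|_E$.
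\end{defn}

\begin{prop}
\label{prop: centres}
The divisor $D$ has exactly $n$ centres. Every neighbourhood in $O$ of a centre contains distinct points $p_1,\dots,p_n$ with $p_1+\dots+p_n\sim D|_E$. If $D$ is nef, no centre lies on a line.
\end{prop}
\begin{proof}
Choose the origin of $E$ on $O$. Then $O\cong\R/\Z$ is a subgroup of index $2$ of $\R E$. Since $E$ is connected, $z+\sigma(z)\in O$ for all $z\in E$.

Represent $D|_E$ by a real divisor. The parity of its degree on $O'$ is the value on $[O']$ of the first Stiefel--Whitney class of the real part of $\mathcal O_X(D)$. This degree is therefore even, and the sum $s$ of the divisor in the group $E$ belongs to $O$. The centres are the $n$ solutions of $np=s$ in $\R/\Z$. For the second assertion, take $p_i=p+t_i$, where the $t_i$ are small distinct real numbers with sum zero.

If a centre $p$ lies on a line $L$, then $L|_E=p$. Hence $D\sim nL$ by condition (2), and $D$ is not nef.
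\end{proof}

\subsection{Small perturbations}
\label{subsec: perturbation}
Let $E\in|-K|$ be any non-singular real curve, and let $D$ be a real ample divisor. Suppose that we are given
\begin{itemize}
\item a non-singular real curve $A\in|D+K|$ transverse to $E$, possibly empty or disconnected;
\item a reduced effective real divisor $\Delta\sim D|_E$ on $E$, disjoint from $A$.
\end{itemize}
By Kodaira's vanishing theorem $H^1(X,D+K)=0$, so the restriction
\begin{equation}
\label{eq: restriction}
H^0(X,D)\longrightarrow H^0(E,D|_E)
\end{equation}
is surjective. Choose a real section $h$ of $\mathcal O_X(D)$ which cuts out $\Delta$ on $E$, and real equations $e$ and $f$ of $E$ and $A$. For small real $\varepsilon\neq0$, put
$$C_\varepsilon=\{ef+\varepsilon h=0\}\in|D|.$$
The singular points of $A\cup E$ are nodes at which $h\neq0$. Hence $C_\varepsilon$ is non-singular, and $\R C_\varepsilon$ is obtained from $\R A\cup\R E$ by smoothing each crossing. The curve $C_\varepsilon$ is connected because $D$ is ample. It cuts out $\Delta$ on $E$, so it is transverse to $E$.

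At a crossing, the smoothing joins each half-branch of $\R E$ to a half-branch of $\R A$, according to the following rule.

\begin{prop}
\label{prop: rule}
Let $I\subset\R E$ be a closed arc, disjoint from $\Delta$ and with ends outside $A$. Divide $I$ into subarcs by the points of $A$. Then one can assign a side of $I$ in $\R X$ to each subarc in such a way that
\begin{itemize}
\item consecutive subarcs get opposite sides;
\item at each of its ends lying on $A$, a subarc is joined to the half-branch of $\R A$ on the assigned side.
\end{itemize}
Changing the sign of $\varepsilon$ reverses all the assigned sides.
\end{prop}
\begin{proof}
Trivialize the real line bundles near $I$. The sign of $e$ distinguishes the two sides of $I$. The sign of $h$ is constant on $I$, and the sign of $f$ alternates from one subarc to the next. Near a crossing, $\R C_\varepsilon$ lies in the two sectors where $ef$ has the sign of $-\varepsilon h$. So we assign to each subarc the side on which $e$ has the sign taken by $-\varepsilon hf$ on that subarc.
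\end{proof}

A \emph{strip} around a closed arc $J\subset\R E$ is a smooth embedding of $J\times[-1,1]$ in $\R X$ which is the identity on $J\times\{0\}$ and meets $\R E$ nowhere else.

\begin{defn}
A non-singular real curve $C$ oscillates along $J$ if $C$ is transverse to $E$, all the complex points of $C\cap E$ lie in the interior of $J$, and an arc of $\R C$ containing all of them is the graph of a function $J\to(-1,1)$ in some strip around $J$.
\end{defn}

\begin{rem}
\label{rem: oscillation}
If $\Delta$ lies in the interior of a closed arc $J$ disjoint from $A$, then $C_\varepsilon$ oscillates along $J$ for small $\varepsilon$ of either sign. Indeed, $f$ does not vanish on a thin strip around $J$, and the implicit function theorem applies.
\end{rem}

\section{Construction}
\label{sec: construction}

\subsection{Maximal curves}

\begin{prop}
\label{prop: maximal}
Let $E$ be a guide on $X$, and let $D$ be a real nef and big divisor. Then $D$ has a centre $p$ with the following property: every neighbourhood of $p$ in $O$ contains an arc along which some $M$-curve of $|D|$ oscillates.
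\end{prop}
\begin{proof}
We argue by induction on $n=D\cdot E$, for all triples $(X,E,D)$ at once.

First, we may assume that $D$ is ample. Indeed, the contraction of Proposition \ref{prop: contraction} preserves the guide, the number $n$ and the centres. By Proposition \ref{prop: centres}, no centre is a blown-up point. The blown-up points lie on the guide. So a curve on $X'$ oscillating along an arc close to a centre avoids them, and so does its strip. Both lift to $X$.

We now go through the cases of Proposition \ref{prop: adjunction}. Only the last one uses the induction hypothesis.

\medskip
\emph{Case (a).} Here $n=D^2+2\geq3$, and the map \eqref{eq: restriction} is an isomorphism. Choose a centre $p$ of $D$. If $D\sim2H$, choose one of its six centres which is not among the three centres of $H$. Let $\Gamma\in|D|$ be the real curve cutting out $np$ on $E$.

Each irreducible component $\Gamma_i$ of $\Gamma$ cuts out a positive multiple of $p$. By condition (2) of Definition \ref{defn: guide}, its class is proportional to $D$. If $D\not\sim2H$, then $D$ is primitive, so $\Gamma$ is reduced and irreducible. The same holds if $D\sim2H$, by the choice of $p$. As $g(D)=0$, the curve $\Gamma$ is non-singular.

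Since $\Gamma$ is tangent to $E$ at $p$, an arc of $\R\Gamma$ is a graph over any short enough arc $J$ around $p$. Replace $np$ by a nearby equivalent divisor consisting of $n$ distinct interior points of $J$. The corresponding member of $|D|$ is close to $\Gamma$. It is thus a non-singular rational curve oscillating along $J$. It has real points, so it is maximal.

\medskip
In the remaining cases we use Section \ref{subsec: perturbation}. We specify a curve $A$ and a centre $p\notin A$ of $D$. We then take an arbitrarily short arc $J$ around $p$, and a divisor $\Delta$ in its interior given by Proposition \ref{prop: centres}. By Remark \ref{rem: oscillation}, it only remains to count the components of $\R C_\varepsilon$.

\medskip
\emph{Case (b).} Take $A=\emptyset$ and any centre $p$. The curve $C_\varepsilon$ is close to $E$, so it has genus $1$ and two real components.

\medskip
\emph{Case (c).} Here $g(D)=a+1$ and $n=K^2+2a\geq3$. Choose a centre $q$ of $F$ and a centre $p\neq q$ of $D$. The fiber through $q$ cuts out $2q$ on $E$. It is non-singular, because singular fibers consist of lines and $q$ lies on no line. Hence $\R X$ has coordinates $(x,t)$ at $q$ in which the fibers are the levels of $t$, and $O$ is the parabola $t=x^2$.

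Let $A$ be the union of the fibers $F_1,\dots,F_a$ at small levels $0<t_1<\dots<t_a$. It meets $E$ transversally at the $2a$ real points $x=\pm\sqrt{t_i}$. These lie in an arc $I\subset O$ which we may assume disjoint from $J$. They divide $O$ into
\begin{itemize}
\item a middle arc $I_0$, with both ends on $F_1$;
\item two arcs $I_i$ and $I_i'$ going from $F_i$ to $F_{i+1}$, for each $1\leq i<a$;
\item an outer arc $I_a$, with both ends on $F_a$.
\end{itemize}
Each circle $\R F_i$ is divided into two arcs. One of them leaves both its ends on the side $t>x^2$, and the other on the side $t<x^2$.

By Proposition \ref{prop: rule}, the side assigned to an end of an arc of $O$ depends only on the parity of the index of this arc. The smoothing therefore produces the following circles:
\begin{itemize}
\item one formed by $I_0$ and an arc of $\R F_1$;
\item for each $1\leq i<a$, one formed by $I_i$, $I_i'$, the remaining arc of $\R F_i$ and an arc of $\R F_{i+1}$;
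\item one formed by $I_a$ and the remaining arc of $\R F_a$.
\end{itemize}
One more circle comes from $O'$. The total is $a+2=g(D)+1$.

\medskip
\emph{Case (d).} Put $D_1=D+K$ and $m=D_1\cdot E=n-K^2$. Then $1\leq m<n$ and
$$g(D)=g(D_1)+m.$$
Let $q$ be the centre of $D_1$ given by the induction hypothesis. Since $n\geq2$, there is a centre $p\neq q$ of $D$. Take an $M$-curve $A\in|D_1|$ oscillating along an arc $I$ close to $q$, and take $J$ disjoint from $I$.

Let $x_1,\dots,x_m$ be the points of $A\cap E$, in their order on $I$. They lie on one component $B$ of $\R A$. We claim that, for a suitable sign of $\varepsilon$, the smoothing of $B\cup O$ consists of $m$ circles.

This is clear for $m=1$. For $m\geq2$, let $\alpha_i\subset B$ be the part of the graph lying over $[x_i,x_{i+1}]$. By transversality, the arcs $\alpha_i$ lie alternately on the two sides of $I$. By Proposition \ref{prop: rule}, we can choose the sign of $\varepsilon$ so that, for every $i$, the subarc $[x_i,x_{i+1}]$ is joined at both ends to $\alpha_i$. This gives $m-1$ circles. The remaining arc of $B$ and the remaining arc of $O$ are joined at $x_1$ and at $x_m$, which gives one more. The claim follows.

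The other $g(D_1)$ components of $\R A$, and the circle $O'$, are only moved slightly. Hence $\R C_\varepsilon$ has $m+g(D_1)+1=g(D)+1$ components.
\end{proof}

\subsection{Curves with fewer components}
In this subsection $K^2\geq3$. On such a surface every ample divisor is very ample \cite{DR}.

\begin{prop}
\label{prop: connected}
Let $E\in|-K|$ be a non-singular real curve whose real part is a circle, and let $D$ be a real nef and big divisor. Then $|D|$ contains a non-singular real curve, transverse to $E$, whose real part is a circle meeting $\R E$ in one or two points.
\end{prop}
\begin{proof}
We use induction on $n=D\cdot E$. The required properties are open, and a very ample curve can be moved slightly so as to avoid a finite set. By Proposition \ref{prop: contraction} we may thus assume that $D$ is ample. The Hodge index theorem gives $n^2\geq3D^2$. Since $n\equiv D^2\pmod2$, we have $n\geq3$.

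Let $r\in\{1,2\}$ have the parity of $n$. Take the origin of $E$ on $\R E$. The homomorphism $z\mapsto z+\sigma(z)$ maps $E$ onto the circle $\R E$, and each of its fibers contains infinitely many non-real points. As $n-r\geq2$, any $r$ distinct points of $\R E$ can be completed to a reduced real divisor $\Delta\sim D|_E$ by pairs of non-real points avoiding a given finite set.

In case (a) of Proposition \ref{prop: adjunction}, the divisors $\Delta$ of this kind correspond under \eqref{eq: restriction} to a non-empty open set of real members of $|D|$. A non-singular one is rational and has real points, so it is as required.

In cases (b) and (c), write $D+K\sim aF$ with $a\geq0$. Let $A$ consist of $\lfloor a/2\rfloor$ general pairs of conjugate non-real fibers and, if $a$ is odd, the fiber through a general point of $\R E$. In case (d), let $A$ be given by the induction hypothesis. In all three cases, $\R A$ is either empty or a circle crossing $\R E$ once or twice. Form $C_\varepsilon$ with a divisor $\Delta$ as above, disjoint from $A$. If there is at most one crossing, $\R C_\varepsilon$ is a circle.

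Suppose that there are two crossings $x_1$ and $x_2$. Smoothing $x_1$ in a fixed way gives one closed curve with a double point at $x_2$, and one of the two smoothings of $x_2$ leaves it connected. The smoothing of $x_i$ realized by $C_\varepsilon$ is determined by the sign of $\varepsilon h(x_i)$. Trivialize the real line bundle along one of the arcs of $\R E$ from $x_1$ to $x_2$. The sign of $h(x_1)h(x_2)$ is then given by the parity of the number of points of $\Delta$ on this arc. We are free to choose both this parity and the sign of $\varepsilon$. So all four smoothings occur, and in particular a connected one.
\end{proof}

\begin{prop}
\label{prop: intermediate}
Let $D$ be a real nef and big divisor. If $|D|$ contains non-singular real curves with $l_0$ and $l_1$ real components, then it contains one with $l$ real components for each $l$ between $l_0$ and $l_1$.
\end{prop}
\begin{proof}
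A non-singular member of $|D|$ is irreducible, hence disjoint from the lines orthogonal to $D$. As before, we may therefore assume that $D$ is very ample. After a small real perturbation, the two given curves span a Lefschetz pencil. Each singular real member of this pencil has a single node, and crossing it changes the number of real components by at most one.
\end{proof}

\subsection{Anticanonical curves and final constructions}
It remains to find the curves $E$ required in Propositions \ref{prop: maximal} and \ref{prop: connected}.

\begin{prop}
\label{prop: elliptic}
A non-singular real cubic surface $X$ without real Eckardt points has an elliptic point.
\end{prop}
\begin{proof}
Suppose that the second fundamental form is indefinite and non-degenerate at every real point. The asymptotic directions then define a line field on a double cover of $\R X$, so $\chi(\R X)=0$. This is impossible, since $\chi(\R X)\equiv\chi(X)=9\pmod 2$. Hence the form is definite or degenerate at some real point $p$, and we need only treat the second case.

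Choose affine coordinates at $p$ in which $X$ has equation
$$z\,u(x,y,z)=c_2(x,y)+c_3(x,y),\qquad u(0,0,0)=1,$$
with $c_i$ homogeneous of degree $i$. Plane sections of $X$ are reduced, because its Gauss map is finite. As $p$ is not an Eckardt point, $c_2\neq0$, and we may assume that $c_2=y^2$. By reducedness, $c_3$ is not divisible by $y^2$. Thus $\R X$ is locally the graph of
$$\varphi=y^2+\alpha x^3+\beta x^2y+\gamma xy^2+\delta y^3+\dots,\qquad(\alpha,\beta)\neq(0,0).$$
The Hessian determinant of $\varphi$ is $12\alpha x+4\beta y$ plus terms of order at least $2$. It takes positive values, and the corresponding points are elliptic.
\end{proof}

\begin{prop}
\label{prop: guide cubic}
A non-singular real cubic surface $X$ with an elliptic point has a guide. It also has a non-singular real anticanonical curve whose real part is a circle.
\end{prop}
\begin{proof}
Elliptic points form an open set, so we can choose one, $p$, which lies on no line. The tangent plane section at $p$ is then irreducible. Its real part consists of the solitary node $p$ and one circle. Move the plane slightly away from $p$. In one direction the node disappears, and we get a non-singular section whose real part is a circle. In the other direction the node becomes a small oval bounding a disc in $\R X$, and we apply Proposition \ref{prop: generic}.
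\end{proof}

\begin{prop}
\label{prop: guide high}
The conclusion of Proposition \ref{prop: guide cubic} holds on every real del Pezzo surface $X$ of degree at least $4$ with real points.
\end{prop}
\begin{proof}
Blow up $K^2-4$ general real points of $X$ to obtain a del Pezzo surface $Z$ of degree $4$. Then blow up a general real point $q$ of $Z$ to obtain a cubic $Y$, with exceptional line $L$. We claim that $Y$ has no Eckardt point.

A line of $Y$ other than $L$ comes either from a line of $Z$, if it is disjoint from $L$, or from the fiber through $q$ of a conic bundle on $Z$, if it meets $L$. There are finitely many lines and conic bundles on $Z$. Three concurrent lines of $Y$ form a plane section, which has intersection number $1$ with $L$. So there are two possibilities.
\begin{itemize}
\item One of the three lines is $L$. Then the fibers of two different conic bundles are tangent at $q$. This does not happen for general $q$, since the two bundles define a generically finite map $Z\to\C P^1\times\C P^1$.
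\item None of them is $L$, and exactly one meets $L$. Then $q$ lies on a fiber passing through a common point of two lines of $Z$. There are only finitely many such fibers.
\end{itemize}
This proves the claim. Propositions \ref{prop: elliptic} and \ref{prop: guide cubic} give the two curves on $Y$, and we take their images in $X$.
\end{proof}

\begin{prop}
\label{prop: guide low}
Let $X$ have degree $1$ or $2$.
\begin{enumerate}[label=(\arabic*)]
\item If $\R X$ is disconnected and has a spherical component $S$, then $X$ has a guide.
\item If $\R X$ is connected, then $X$ is deformation equivalent to a real del Pezzo surface with a guide.
\end{enumerate}
\end{prop}
\begin{proof}
(1) It is enough to find a non-singular real anticanonical curve meeting both $S$ and another component of $\R X$. Indeed, by Proposition \ref{prop: HK} such a curve has exactly two real components. The one lying on $S$ bounds a disc, so Proposition \ref{prop: generic} applies.

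In degree $2$, the system $|-K|$ is a net. We take the member passing through a general point of $S$ and a general point of another component. In degree $1$, we take the member of the pencil $|-K|$ passing through a general point of $S$. Here $\chi(\R X)\equiv\chi(X)=11\pmod2$, so $\R X$ has a non-orientable component. The real part of the chosen curve is dual to $w_1(\R X)$, and hence meets this component.

(2) By Comessatti's classification (see \cite{Kol}), $X$ is obtained from the projective plane or from a quadric with real points by blowing up distinct real points and pairs of conjugate points. Call this plane or quadric $X_0$, and let $E$ be a guide on it, given by Proposition \ref{prop: guide high}. Move the real points to $O$, and the conjugate pairs to $E\setminus\R E$. Since $\R X_0$ is connected, this deforms $X$ to a real surface $\tilde X$. The strict transform $\tilde E$ of $E$ is anticanonical on $\tilde X$.

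For very general positions of the points, $\Pic\tilde X\to\Pic\tilde E$ is injective. Indeed, a non-zero class in the kernel must involve an exceptional curve, because $E$ is a guide. It then imposes a non-trivial real analytic condition on the positions, and there are only countably many classes.

In particular, no curve of $\tilde X$ is disjoint from $\tilde E$. Since $\tilde E$ is irreducible and $\tilde E^2>0$, it is ample, and $\tilde X$ is a del Pezzo surface. Finally, $O'$ bounds a region of $\R X_0$ and contains no blown-up point, so it bounds the preimage of this region in $\R\tilde X$. Therefore $\tilde E$ is a guide.
\end{proof}

\begin{thebibliography}{Mik00}

\bibitem[DK00]{DK} A.~Degtyarev and V.~Kharlamov. Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin. \emph{Russian Math. Surveys}, 55(4):735--814, 2000.

\bibitem[DR96]{DR} S.~Di Rocco. $k$-very ample line bundles on del Pezzo surfaces. \emph{Math. Nachr.}, 179:47--56, 1996.

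\bibitem[GW11]{GW} D.~Gayet and J.-Y.~Welschinger. Exponential rarefaction of real curves with many components. \emph{Publ. Math. IH\'ES}, 113:69--96, 2011.

\bibitem[Gud74]{Gud} D.~A.~Gudkov. The topology of real projective algebraic varieties. \emph{Russian Math. Surveys}, 29(4):1--79, 1974.

\bibitem[Har76]{Har} A.~Harnack. Ueber die Vieltheiligkeit der ebenen algebraischen Curven. \emph{Math. Ann.}, 10:189--198, 1876.

\bibitem[Hil91]{Hil} D.~Hilbert. Ueber die reellen Z\"uge algebraischer Curven. \emph{Math. Ann.}, 38:115--138, 1891.

\bibitem[Kle22]{Kle} F.~Klein. \emph{Gesammelte mathematische Abhandlungen}, volume 2. Springer, Berlin, 1922.

\bibitem[Kol97]{Kol} J.~Koll\'ar. Real algebraic surfaces. arXiv:alg-geom/9712003, 1997.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.

\bibitem[Man19]{Man} M.~Manzaroli. Real algebraic curves on real del Pezzo surfaces. arXiv:1912.07708, 2019.

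\bibitem[Mik98]{Mik98} G.~Mikhalkin. Topology of curves of degree $6$ on cubic surfaces in $\R P^3$. \emph{J. Algebraic Geom.}, 7:219--237, 1998.

\bibitem[Mik00]{Mik00} G.~Mikhalkin. Real algebraic curves, the moment map and amoebas. \emph{Ann. of Math.}, 151:309--326, 2000.

\bibitem[Vir90]{Vir} O.~Viro. Real algebraic plane curves: constructions with controlled topology. \emph{Leningrad Math. J.}, 1:1059--1134, 1990.

\end{thebibliography}

\end{document}
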